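\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\eps}{\varepsilon}
\newcommand{\n}{\nabla}
\newcommand{\w}{\mathfrak{w}}
\newcommand{\s}{\mathfrak{s}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\im}{\int_M}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\trad}{\operatorname{tr}\operatorname{ad}}
\newcommand{\Ad}{\operatorname{Ad}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\title{\bf On the Berestycki--Lions theorem\\
for manifolds with two commuting translations}
\author{Claude}
\date{Autonomous unpublished manuscript}

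\begin{document}
\maketitle

\begin{abstract}
We extend the existence theorem of Berestycki \& Lions for $-\Delta u=g(u)$
to a class of manifolds without dilations. The class contains all symmetric
spaces of noncompact type and all simply connected solvable Lie groups of
dimension at least three. A positive solution exists as soon as the action
takes a negative value, and for $g\in C^1$ this condition is necessary.
We also show that the theorem fails on the hyperbolic plane.
\end{abstract}

\section{Introduction}

Let $M$ be a complete, connected, noncompact Riemannian manifold of dimension
$N\ge3$. We consider the problem
\begin{equation}\label{eq}
\left\{
\begin{array}{l}
-\Delta u=g(u)\quad\hbox{on }M,\\
u\in H^1(M)\cap L^\infty(M),\quad u>0,
\end{array}
\right.
\end{equation}
whose action is
\[
I(u)=\frac12\im|\n u|^2-\im G(u),\qquad G(s)=\int_0^s g(t)\,dt.
\]
For $M=\R^N$, Berestycki \& Lions \cite{BL} found a solution of least action
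when, with $2^*=2N/(N-2)$,
\begin{itemize}
\item[({\bf g1})] $g\in C([0,\infty),\R)$ and $g(0)=0$;
\item[({\bf g2})] $-\infty<\liminf_{s\to0^+}g(s)/s\le\limsup_{s\to0^+}g(s)/s<0$;
\item[({\bf g3})] $\limsup_{s\to+\infty}g(s)/s^{2^*-1}\le0$;
\item[({\bf g4})] $G(\zeta)>0$ for some $\zeta>0$.
\end{itemize}
Their proof rests on the dilations of $\R^N$. So do the extensions to
equations with a potential in \cite{JT,AP}. In these, the monotonicity trick
\cite{J} gives solutions of nearby problems, and the Pohozaev identity keeps
those solutions bounded.

On other manifolds the known results ask more of $g$. Power nonlinearities
were treated on the hyperbolic space $\HH^N$ by Mancini \& Sandeep \cite{MS}
and by Christianson \& Marzuola \cite{CM}, and on manifolds with cocompact
isometry group in \cite{CMMT}. In the latter setting Berchio, Ferrero \&
Vallarino \cite[Proposition 3.7]{BFV} allow $C^1$ nonlinearities with
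$g(s)/s$ increasing which satisfy the Ambrosetti--Rabinowitz condition. On
rotationally symmetric manifolds one can also study the radial equation; see
\cite{Ba} for a recent result that applies to $\HH^N$. We do not know of a
theorem as general as that of \cite{BL} for, say, symmetric spaces of higher
rank or the Riemannian Heisenberg group. Our purpose is to prove one.

Condition ({\bf g4}) cannot remain as it is, because the boundary of a large
region may cost as much as its interior gains. We replace it by
\begin{itemize}
\item[({\bf g4})$_M$] $I(z)<0$ for some Lipschitz function $z\ge0$ with
compact support,
\end{itemize}
which is equivalent to ({\bf g4}) in $\R^N$. Write $e^X$ for the time-one map
of a Killing field $X$. Our hypotheses on $M$ are:
\begin{itemize}
\item[({\bf M1})] the isometry group of $M$ acts with compact quotient;
\item[({\bf M2})] there are a two-dimensional space $\w$ of commuting Killing
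fields and a function $L:(0,\infty)\to(0,\infty)$ such that, for all $x\in M$
and $X\in\w$,
\[
d(x,e^Xx)\le R\quad\Longrightarrow\quad|X(x)|\le L(R).
\]
\end{itemize}
Thus ({\bf M2}) says that $\R^2$ acts by isometries, uniformly properly. The
orbits may be exponentially distorted, as horospheres are, and $M$ need not
split.

\begin{theorem}\label{main}
Under the hypotheses {\rm({\bf M1-2})}, {\rm({\bf g1-3})} and
{\rm({\bf g4})}$_M$, problem \eqref{eq} has a solution.
\end{theorem}

\begin{theorem}\label{ground}
Suppose in addition that $g(s)/s$ is bounded below, or that $g(s)\le0$ for all
large $s$. Then \eqref{eq} has a ground state, that is, a solution of least
action among all solutions of \eqref{eq}.
\end{theorem}

\begin{remark}
Hypotheses ({\bf M1-2}) hold in the following cases.
\begin{itemize}
\item[(a)] $M$ is a simply connected solvable Lie group of dimension $N\ge3$,
with any left-invariant metric (see the proof of Corollary \ref{solv}). By the
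Iwasawa decomposition this covers every symmetric space of noncompact type
except $\HH^2$.
\item[(b)] $M=\mathsf G/\mathsf K$ with any invariant metric, where
$\mathsf K$ is compact and $\mathsf G\subset SL_d(\R)$ is closed, connected
and contains a two-dimensional abelian unipotent subgroup. Indeed the
conjugates $Y$ of its generators are nilpotent, so $Y$ is a fixed polynomial
in $e^Y$, and a bound for $e^Y$ gives a bound for $Y$.
\item[(c)] $M$ is the product of $\R^2$, or of one of these spaces, with any
manifold satisfying ({\bf M1}).
\end{itemize}
They do not cover every homogeneous space. For instance, we leave open the
case of a generic left-invariant metric on the universal cover of $SL_2(\R)$.
\end{remark}

The main step is a substitute for the Pohozaev identity. Let $U_a$ be the
connected component of $\{I<a\}$ that contains $0$. We show that if $U_a$ is
bounded in $H^1(M)$, then
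\begin{equation}\label{eq:poho}
T_X(u):=\im\frac{(Xu)^2}{|X|^2}\le5a
\end{equation}
for every $u\in U_a$ and every Killing field $X\ne0$. As in the monotonicity
trick, we perturb $I$ by the quantity to be estimated. If \eqref{eq:poho}
failed, the perturbed functional would have a nonzero local minimizer. This is
excluded by the classical principle that a sign-changing derivative along a
symmetry produces instability (see \cite{FMV} for Killing fields in this
context). A second perturbation controls the size of $u$ near each orbit of
$\R^2$. There we use the test function of Sternberg \& Zumbrun \cite{SZ}
together with the total curvature of level curves, as Cabr\'e did in
\cite{Ca}. We then pass from derivative bounds to an $H^1$ bound by means of
({\bf g2-3}), as is done in $\R^N$ in \cite{AP}.

The second part of the paper tests the hypotheses. First, ({\bf g4})$_M$
cannot be weakened.

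\begin{theorem}\label{non}
Assume {\rm({\bf M1-2})}, and let $g\in C^1([0,\infty))$ satisfy
{\rm({\bf g1-2})}. If {\rm({\bf g4})}$_M$ fails, then \eqref{eq} has no
solution.
\end{theorem}

On solvable groups this gives an explicit criterion, in which the geometry
enters through a single number.

\begin{corollary}\label{solv}
Let $M$ be a simply connected solvable Lie group of dimension $N\ge3$ with a
left-invariant metric, and let $h$ be the norm of the linear form
$Z\mapsto\trad Z$. Assume {\rm({\bf g1-3})}. Problem \eqref{eq} has a solution
if
\begin{equation}\label{eq:1d}
\int_\R\Big(\frac12\,z'(t)^2-G(z(t))\Big)e^{ht}\,dt<0
\end{equation}
for some Lipschitz $z\ge0$ with compact support. If $g\in C^1$, this condition
is also necessary.
\end{corollary}

The number $h$ is the Cheeger constant of $M$ \cite{PS}. It equals $N-1$ on
$\HH^N$, where it is also the threshold speed for the propagation of fronts
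\cite{MPT}. It vanishes on unimodular groups, and then \eqref{eq:1d} reduces
to ({\bf g4}). So the hypotheses of \cite{BL} suffice, unchanged, on all
simply connected nilpotent groups with $N\ge3$ and on Sol.

Finally, one Killing field in ({\bf M2}) would not be enough.

\begin{theorem}\label{plane}
There is a smooth, globally Lipschitz $g$ which satisfies {\rm({\bf g1-2})}
and {\rm({\bf g4})}$_M$, and for which \eqref{eq} has no solution, when
$M=\HH^2$ and when $M$ is the product of $\HH^2$ with a sufficiently small
round sphere.
\end{theorem}

\vspace{0.3cm}
\begin{center}
{\bf NOTATION}
\end{center}
\begin{itemize}
\item $H=H^1(M)$, $\|\cdot\|_p$ is the $L^p$ norm, and $u^\pm=\max\{\pm u,0\}$.
\item $B_r(x)$ is a geodesic ball, and $Xu$ is the derivative of $u$ along
$X$. A nonzero Killing field vanishes only on a null set, so $T_X$ is well
defined, and $T_X(u)\le\|\n u\|_2^2$.
\item $W=\{e^X\mid X\in\w\}$, $\delta(x,y)=d(Wx,y)$, and
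$\Omega_p(r)=\{x\mid\delta(p,x)<r\}$ is the tube around the orbit of $p$.
\item $c,C$ are positive constants which may change from line to line.
\end{itemize}

\section{The existence result}

Here we prove Theorems \ref{main} and \ref{ground}. By ({\bf M1}), $M$ has
bounded geometry. Hence $H\subset L^{2^*}(M)$, and local elliptic estimates
hold with uniform constants.

We begin by truncating $g$, much as in \cite{BL}. If $g(s)/s$ is not bounded
below, choose $s_0\ge\max z$ with $g(s_0)<0$, and replace $g(s)$ by
$g(s_0)s/s_0$ for $s\ge s_0$. Testing with $(u-s_0)^+$ shows that solutions of
the new problem do not exceed $s_0$, so they solve \eqref{eq}. We can now fix
$\mu,\theta>0$ and $A\ge2\mu$ such that
\begin{equation}\label{eq:g}
g(s)\le-2\mu s\ \hbox{ on }[0,4\theta],\qquad
k(s):=g(s)+As>0\ \hbox{ for }s>0.
\end{equation}
For $s\le0$ we put $g(s)=-As$ and $k(s)=0$. Then
$k(s)\le C(|s|+|s|^{2^*-1})$, and $k(s)=o(s^{2^*-1})$ at $+\infty$. With
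$K(s)=\int_0^sk$ we have
\[
I(u)=\frac12\|u\|^2-\im K(u),\qquad\|u\|^2:=\im|\n u|^2+Au^2.
\]
The functional $I$ is $C^1$ on $H$ and Lipschitz on bounded sets. By the
maximum principle and Brezis--Kato regularity, its nonzero critical points
solve \eqref{eq}. For $a>0$ the set $U_a$ is open, path connected and
invariant under isometries of $M$. Most of the section is devoted to the
following estimate.

\begin{proposition}\label{pr:bound}
For every $b>0$ there is $C_b$ with this property: if $0<a\le b$ and $U_a$ is
bounded, then $I(u)\ge0$ and $\|u\|\le C_b$ for all $u\in U_a$.
\end{proposition}

We first describe the tubes.

\begin{lemma}\label{le:tube}
{\rm(i)} If $X\in\w$ and $\delta(x,y)<R$, then $|X(x)|\le L(2R+1)|X(y)|$. The
action of $W\cong\R^2$ is free and proper.

{\rm(ii)} There are $r_0,r_1\in(0,1)$ and $C>0$ such that the following holds.
Let $p\in M$, let $X_1,X_2\in\w$ be orthonormal at $p$, and let $D$ be the
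ball of radius $r_0$ in $\{X_1(p),X_2(p)\}^\perp\cong\R^{N-2}$. Then
\[
\Theta(w,y)=e^{w_1X_1+w_2X_2}\exp_p(y)
\]
embeds $\R^2\times D$ into $\Omega_p(1)$, with $|d\Theta|,|d\Theta^{-1}|\le C$,
and $\Theta(\R^2\times\frac12D)\supset\Omega_p(r_1)$.
\end{lemma}

\begin{proof}
(i) The function $|X|$ is $W$-invariant, so we may assume $d(x,y)<R$. If
$|X(y)|\le1$, then $d(x,e^Xx)\le2R+1$, and the inequality follows by
homogeneity. In particular a nonzero $X\in\w$ has no zeros. Now ({\bf M2})
gives properness, and freeness follows because $\R^2$ has no nontrivial
compact subgroup.

(ii) By (i), $X_1$ and $X_2$ are bounded on $B_2(p)$. Killing fields form a
finite-dimensional space, so by ({\bf M1}) their derivatives are bounded there
too, uniformly in $p$. Since $d\Theta(0,0)$ is an isometry, there is a uniform
$r_2\in(0,1)$ such that $\Theta$ is injective on $\{|w|,|y|<r_2\}$, with
uniform bounds on $d\Theta$ and $d\Theta^{-1}$. By equivariance these bounds
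hold for all $w$.

Take $r_0=1/(2j)<r_2$ with $j$ an integer. Suppose that
$\Theta(w,y)=\Theta(0,y')$ with $y,y'\in D$, and set $X=w_1X_1+w_2X_2$ and
$x=\exp_p(y)$. Then $d(x,e^{jX}x)\le2jr_0=1$, so
$|w|=|X(p)|\le L(3)L(1)/j$. For large $j$ this is less than $r_2$, whence
$w=0$ and $y=y'$. Thus $\Theta$ is injective. Finally
$\Theta(\R^2\times\frac12D)$ is $W$-invariant and contains a ball of uniform
radius $r_1$ around $p$.
\end{proof}

Fix a maximal family $(p_i)$ with $\delta(p_i,p_j)\ge r_1$ for $i\ne j$, and
write $\Omega_i(r)=\Omega_{p_i}(r)$. The tubes $\Omega_i(r_1)$ cover $M$.
Moving the $p_i$ along their orbits into a ball around $x$, we see that
\begin{equation}\label{eq:overlap}
\#\{i\mid\delta(p_i,x)<R\}\le C(R)\qquad\hbox{for all }x\in M.
\end{equation}

We shall use the vanishing lemma of Lions \cite{Li} in the following form: if
$0\le f\le|u|^{2^*}$, then
\begin{equation}\label{eq:lions}
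\im f\le C\|u\|^2\Big(\sup_{x\in M}\int_{B_1(x)}f\Big)^{2/N}.
\end{equation}
Indeed $\big(\int_{B_1(x)}f\big)^{1-2/N}\le C\|u\|_{H^1(B_2(x))}^2$, and it
suffices to sum over a covering with bounded overlap.

\begin{lemma}\label{le:killing}
Let $X$ be a Killing field. Let $\A$ be a measurable field of symmetric
endomorphisms with $\frac12\le\A\le1$, and let $f\in C^1(M\times[0,\infty))$,
both invariant under the flow of $X$. Suppose that $f(x,0)=0$, that $f_s$ is
bounded, and that $f_s\le-\nu$ for $s\le\nu$, for some $\nu>0$. Let
$u\in H\setminus\{0\}$, $u\ge0$, solve $-\dv(\A\n u)=f(x,u)$, and set
\[
Q(\psi)=\im\langle\A\n\psi,\n\psi\rangle-f_s(x,u)\psi^2.
\]
\begin{itemize}
\item[\rm(i)] The function $u$ is continuous and positive, and tends to $0$ at
infinity. Moreover $\phi=Xu$ belongs to $H$ and lies in the kernel of $Q$.
\item[\rm(ii)] Suppose that $Q+\gamma\ell^2\ge0$ on $H$, where $\gamma\in\R$
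and $\ell$ is a linear form with $\ell(\phi^+)=\ell(\phi^-)=0$. Then $\phi=0$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Since $u\in L^2$ solves a linear equation with bounded coefficients, the
first assertion follows from the De Giorgi--Moser estimates. For $0<t\le1$ the
quotient $\phi_t=(u\circ e^{tX}-u)/t\in H$ solves
$-\dv(\A\n\phi_t)=c_t\phi_t$. Here $c_t$ is uniformly bounded, tends pointwise
to $f_s(x,u)$, and satisfies $c_t\le-\nu$ outside a fixed compact set $E$.
Hence $\|\phi_t\|^2\le C\int_E\phi_t^2\le C$, and we let $t\to0$.

(ii) We have $Q(\phi^+)=Q(\phi,\phi^+)=0$. So $\phi^+$ is a null vector of the
nonnegative form $Q+\gamma\ell^2$, and lies in its kernel. As
$\ell(\phi^+)=0$, it lies in the kernel of $Q$. By the Harnack inequality it
is zero or everywhere positive. Thus $\phi$ does not change sign. Since the
flow preserves $\|u\|_2$, we have $\im u\phi=0$, and so $\phi=0$.
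\end{proof}

\begin{lemma}\label{le:unstable}
Let $f\in C^1([0,\infty))$ with $f(0)=0>f'(0)$, and let $u\in H\cap L^\infty$
be a positive solution of $-\Delta u=f(u)$. Then the form
$\im|\n\psi|^2-f'(u)\psi^2$ takes a negative value. Moreover every compact set
lies in a bounded domain $O$ carrying a Lipschitz function $\xi$, positive in
$O$ and zero outside, such that, for some $\kappa>0$ and all small $t>0$,
\[
-\Delta(u+t\xi)\le f(u+t\xi)-\kappa t\xi,\qquad
-\Delta(u-t\xi)\ge f(u-t\xi)
\]
in the weak sense.
\end{lemma}

\begin{proof}
If the form were nonnegative, Lemma \ref{le:killing} would make $u$ constant
on the orbits of $W$. This is impossible, since $u>0$ tends to $0$ at
infinity. Hence on a large smooth domain $O$ the operator $-\Delta-f'(u)$ has
first Dirichlet eigenvalue $-2\kappa<0$. Its positive eigenfunction $\xi$,
extended by zero, satisfies $-\Delta\xi\le(f'(u)-2\kappa)\xi$ on $M$. It
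remains to note that $f(u\pm t\xi)=f(u)\pm tf'(u)\xi+o(t)\xi$, uniformly on
$M$.
\end{proof}

The next two lemmas concern smooth nonlinearities. Let
$\tilde k\in C_c^\infty((0,\infty))$ with $0\le\tilde k\le k$, and define
$\tilde K$, $\tilde I$ and $\tilde U_a$ accordingly. We assume that
$0<a\le b$ and that $\tilde U_a$ is bounded. The resulting estimates depend
neither on $\tilde k$ nor on the diameter of $\tilde U_a$.

\begin{lemma}\label{le:poho}
If $u\in\tilde U_a$ and $X\ne0$ is a Killing field, then $\tilde I(u)\ge0$ and
$T_X(u)\le5a$.
\end{lemma}

\begin{proof}
Take a smooth $\Phi$ with $0\le\Phi'\le\frac14$, equal to $0$ on $(-\infty,0]$
and to $a$ on $[5a,\infty)$. It is enough to prove that
\[
J(u,X):=\tilde I(u)-\Phi(T_X(u))\ge0
\qquad\hbox{for all }u\in\tilde U_a,\ X\ne0.
\]
Suppose that the infimum, which is finite, is negative, and let $(u_n,X_n)$ be
a minimizing sequence. Then $\limsup\tilde I(u_n)<a$. Since $\tilde I$ is
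Lipschitz on bounded sets, there is $\varrho>0$ such that, for large $n$,
\begin{equation}\label{eq:ball}
u_n+\psi\in\tilde U_a\qquad\hbox{whenever }\|\psi\|<\varrho.
\end{equation}
We have $J(u_n,X_n)\ge\frac14\|u_n\|^2-\im\tilde K(u_n)$, so
$\im\tilde K(u_n)$ stays away from $0$. Also $\tilde K(s)\le C|s|^{2^*}$, and
$J$ is invariant under isometries acting on the pair $(u,X)$. By
\eqref{eq:lions} and ({\bf M1}) we may therefore assume that
$u_n\rightharpoonup u\ne0$. After normalizing $X_n$ we may also assume that
$X_n\to X\ne0$ and $T_{X_n}(u_n)\to\tau$. Then $X_n/|X_n|\to e:=X/|X|$ almost
everywhere.

For $\psi\in C_c^\infty(M)$ the differences
$\tilde I(u_n+\psi)-\tilde I(u_n)$ and $T_{X_n}(u_n+\psi)-T_{X_n}(u_n)$
converge to the corresponding differences for $(u,X)$. By \eqref{eq:ball} and
density, $\psi=0$ is a local minimum in $H$ of
\[
\psi\mapsto\tilde I(u+\psi)-\Phi\big(\tau+T_X(u+\psi)-T_X(u)\big).
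\]
Put $\A=1-2\Phi'(\tau)\,e\otimes e$. The first variation gives
$-\dv(\A\n u)+Au=\tilde k(u)$. So $u\ge0$, and Lemma \ref{le:killing} applies.
The second variation gives
\[
Q-\Phi''(\tau)\ell^2\ge0,\qquad\hbox{where}\quad
\ell(\psi)=2\im\frac{\phi\,X\psi}{|X|^2},\quad\phi=Xu.
\]
The flow of $X$ preserves the volume and $|X|$. The functions
$(\phi^\pm)^2/|X|^2$ and their derivatives along $X$ are integrable, being
bounded by $|\n u|^2$ and $2|\n u||\n\phi|$ respectively. Consequently
\[
\ell(\phi^\pm)=\pm\im X\Big(\frac{(\phi^\pm)^2}{|X|^2}\Big)=0,
\]
and Lemma \ref{le:killing}(ii) yields $Xu=0$. But then $\A\n u=\n u$ and
$\ell=0$. So $u$ solves $-\Delta u=\tilde k(u)-Au$, and
$\|\psi\|^2-\im\tilde k'(u)\psi^2\ge Q(\psi)\ge0$ for all $\psi$. This
contradicts Lemma \ref{le:unstable}.
\end{proof}

In two variables the Dirichlet integral does not control the area of a
superlevel set, so we need a second estimate.

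\begin{lemma}\label{le:area}
There is $C$, depending only on $M$, $g$ and $b$, such that
\[
\int_{\Omega_i(1)\cap\{u>2\theta\}}u^2\le C
\qquad\hbox{for all $i$ and all }u\in\tilde U_a.
\]
\end{lemma}

\begin{proof}
Denote by $i_0$ the index for which the bound is to be proved. Choose smooth
$W$-invariant functions $0\le\rho_i\le1$, equal to $1$ on $\Omega_i(1)$ and
vanishing outside $\Omega_i(2)$. Let $\Psi$ be the square of a smooth
nondecreasing function which equals $0$ for $s\le\theta$ and $s$ for
$s\ge2\theta$. Then $0\le\Psi'(s)\le C|s|$, $(\Psi')^2\le C\Psi$, and $\Psi''$
is bounded. Set
\[
V_i(u)=\im\rho_i\Psi(u),\qquad c_i=e^{-\delta(p_i,p_{i_0})},\qquad
V(u)=\sup_ic_iV_i(u).
\]
Fix a smooth nondecreasing $\chi$, equal to $0$ on $(-\infty,0]$ and to $1$ on
$[1,\infty)$. For $0<\eps<1$ let $\Phi(s)=a\chi(\eps\log s)$, with $\Phi(0)=0$.
We claim that
\[
J:=\tilde I-\Phi\circ V\ge0\quad\hbox{on }\tilde U_a
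\]
if $\eps$ is small in terms of $M$, $g$ and $b$. This gives
$V_{i_0}\le V<e^{1/\eps}$ on $\tilde U_a$, and hence the lemma. Suppose that
$\inf J<0$.

\medskip
{\sc Step 1}: {\it a local minimizer.}
Let $(u_n)$ be a minimizing sequence. As before, \eqref{eq:ball} holds. Since
$\tilde I(u_n)\ge0$ by Lemma \ref{le:poho}, we have $V(u_n)>1$ for large $n$.
The $V_i$ are uniformly bounded on $\tilde U_a$. So by \eqref{eq:overlap} the
supremum defining $V(u_n)$ is attained in a fixed finite set of indices. Along
a subsequence it is attained at one index $i$, and $V_i(u_n)\to v\ge1$.

Apply \eqref{eq:lions} to a multiple of $\rho_i\Psi(u_n)$, and translate by
elements of $W$, which preserve every $V_j$. We may then assume that
$u_n\rightharpoonup u$ with $V_i(u)>0$. Lower semicontinuity gives
\begin{equation}\label{eq:Vj}
V_j(u)\le e^{\delta(p_i,p_j)}v\quad\hbox{for all }j,\qquad
T_X(u)\le5b\quad\hbox{for all }X\in\w\setminus\{0\}.
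\end{equation}
We have $J\le\tilde I-\Phi(c_iV_i)$, with equality at $u_n$. Passing to the
limit as in Lemma \ref{le:poho}, we find that $\psi=0$ is a local minimum of
\[
\psi\mapsto\tilde I(u+\psi)-\Phi\big(c_i(v+V_i(u+\psi)-V_i(u))\big).
\]
From here on, all constants depend only on $M$, $g$ and $b$. The first two
derivatives of $s\mapsto\Phi(c_is)$ at $v$ are bounded by $C\eps/v$ and
$C\eps/v^2$. Therefore
\begin{equation}\label{eq:EL}
-\Delta u+Au=\tilde k(u)+\lambda\rho_i\Psi'(u),\qquad0\le\lambda\le C\eps,
\end{equation}
and the form $Q$ associated with \eqref{eq:EL} satisfies
\begin{equation}\label{eq:Q}
-Q(\psi)\le\frac{C\eps}{v^2}\Big(\im\rho_i\Psi'(u)\psi\Big)^2
\le\frac{C\eps}{v}\im\rho_i\psi^2\qquad\hbox{for all }\psi\in H.
\end{equation}
Lemma \ref{le:killing}(i) applies to \eqref{eq:EL} for every $X\in\w$, and $u$
is smooth.

\medskip
{\sc Step 2}: {\it a nearby point where $u$ is large.}
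By \eqref{eq:g} and \eqref{eq:EL}, for small $\eps$ we have
\[
\Delta u\ge\mu u\ \hbox{ where }u\le4\theta,\qquad
|\Delta u|\le C(u+u^{2^*-1})\ \hbox{ on }M.
\]
Fix $r_3>0$ smaller than the injectivity radius. If $u\le4\theta$ on
$B_{r_3}(x)$, comparison with $1+c\,d(x,\cdot)^2$ gives
$\max_{\partial B_{r_3}(x)}u\ge(1+cr_3^2)u(x)$. As $V_i(u)>0$, we have
$u>\theta$ somewhere in $\Omega_i(2)$. Starting there, we reach a point where
$u\ge4\theta$ in a bounded number of steps.

Next we use the doubling argument of \cite{PQS}. Put
$r(x)=(4\theta/u(x))^{2/(N-2)}$. As long as $B_{r(x)}(x)$ contains a point
where $u>2u(x)$, move to that point. The lengths of the steps are dominated by
a geometric series, and the process stops because $u$ is bounded. We obtain a
point $p$ with
\[
\delta(p,p_i)\le C,\qquad\beta:=u(p)\ge4\theta,\qquad
u\le2\beta\ \hbox{ on }B_r(p),\quad r:=r(p)\le1.
\]
On this ball $|\Delta u|\le C\beta/r^2$. The interior gradient estimate then
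gives
\begin{equation}\label{eq:high}
u>\tfrac34\beta\quad\hbox{on }B_{cr}(p).
\end{equation}

\medskip
{\sc Step 3}: {\it the test function.}
Let $X_1,X_2\in\w$ be orthonormal at $p$, and set
\[
\phi_l=X_lu,\qquad\psi=(\phi_1^2+\phi_2^2)^{1/2}\in H,\qquad
\omega=(\phi_1,\phi_2)/\psi\ \hbox{ on }\{\psi>0\}.
\]
On $\{\psi>0\}$ we have
$|\n\phi_1|^2+|\n\phi_2|^2=|\n\psi|^2+\psi^2|\n\omega|^2$, while the gradients
of $\phi_1,\phi_2,\psi$ vanish almost everywhere on $\{\psi=0\}$. Moreover
$Q(\phi_1)=Q(\phi_2)=0$. By Lemma \ref{le:tube}(i), $|X_l|\le C$ on
$\Omega_i(2)$, so \eqref{eq:Vj} gives $\im\rho_i\psi^2\le C$. Hence, by
\eqref{eq:Q},
\begin{equation}\label{eq:up}
\Gamma:=\int_{\{\psi>0\}}\psi^2|\n\omega|^2=-Q(\psi)\le\frac{C\eps}{v}.
\end{equation}

Let $\Theta$ be the chart of Lemma \ref{le:tube} at $p$, and let
$f_y(w)=u(\Theta(w,y))$. This is a smooth function on $\R^2$ which tends to
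$0$ at infinity, and its gradient is $(\phi_1,\phi_2)\circ\Theta$. The
curvature $\varkappa$ of its level curves satisfies
$|\varkappa|=|X_1\omega_1+X_2\omega_2|\le C|\n\omega|$. Let $|y|<cr$. By
\eqref{eq:high} and Sard's theorem, for almost every
$s\in(\frac12\beta,\frac34\beta)$ the set $\{f_y=s\}$ contains a smooth closed
curve. Such a curve has $\int|\varkappa|\ge2\pi$. The coarea formula yields
\[
\int_{\{f_y>2\theta,\ \n f_y\ne0\}}f_y\,|\n f_y|\,|\varkappa|\,dw\ge c\beta^2.
\]
We integrate over $|y|<cr$. Since $\beta^2r^{N-2}=(4\theta)^2$, the
Cauchy--Schwarz inequality gives
\[
c\le\Gamma\int_{\Omega_p(1)\cap\{u>2\theta\}}u^2\le C\,\Gamma v.
\]
In the last step we covered $\Omega_p(1)$ by a bounded number of tubes
$\Omega_j(1)$ with $\delta(p_j,p_i)\le C$, and used \eqref{eq:Vj}. For small
$\eps$ this contradicts \eqref{eq:up}.
\end{proof}

We now return to $k$. Choose $k_j\in C_c^\infty((0,\infty))$ with $0\le k_j<k$
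on $(0,\infty)$ and $k_j\to k$ pointwise. The corresponding functionals
satisfy $I_j\ge I$ and $I_j\to I$ pointwise. They are equi-Lipschitz on
bounded sets, so the convergence is uniform on compact subsets of $H$.

\begin{proof}[\bf Proof of Proposition \ref{pr:bound}]
The component of $\{I_j<a\}$ containing $0$ lies in $U_a$, so it is bounded.
Any $u\in U_a$ is joined to $0$ by a compact path in $U_a$, and hence belongs
to this component for large $j$. Therefore $I(u)\ge0$, and $u$ satisfies
\eqref{eq:poho} and the estimate of Lemma \ref{le:area}.

Put $v=(u-2\theta)^+$ and $q=2+4/N$, and fix $X\in\w\setminus\{0\}$. For each
$i$ let $\Theta_i$ be a chart at $p_i$ with $X_1=X/|X(p_i)|$. Let
$f_i(w,y)=\chi(y)\,v(\Theta_i(w,y))$, where $\chi\in C_c^\infty(D)$ is a fixed
cutoff equal to $1$ on $\frac12D$. Set
\[
E_i=\int_{\Omega_i(1)}|\n u|^2+u^2,\qquad
\tau_i=\int_{\Omega_i(1)}\frac{(Xu)^2}{|X|^2}.
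\]
By \eqref{eq:overlap}, $\sum E_i\le C\|u\|^2$ and $\sum\tau_i\le C$. The
functions $f_i\in H^1(\R^N)$ satisfy
\[
\|\n f_i\|_2^2\le CE_i,\qquad\|\partial_1f_i\|_2^2\le C\tau_i\le C,\qquad
\|\partial_2f_i\|_2\le C,\qquad\|f_i\|_2\le C.
\]
Rescaling each variable in the Sobolev inequality gives
$\|f\|_{2^*}\le C\prod_{l=1}^N\|\partial_lf\|_2^{1/N}$. It follows that
\begin{equation}\label{eq:aniso}
\int f_i^{2^*}\le CE_i,\qquad
\int f_i^q\le\|f_i\|_2^{4/N}\|f_i\|_{2^*}^2\le C\tau_i^{1/N}E_i^{1-1/N}.
\end{equation}
Summing over $i$ and using H\"older's inequality, we get
\[
\im v^{2^*}\le C\|u\|^2,\qquad\im v^q\le C\|u\|^{2-2/N}.
\]
By \eqref{eq:g} and ({\bf g3}), for every $\eta>0$ we have
$G(u)+\mu u^2\le\eta v^{2^*}+C_\eta v^q$. Thus
\[
b>I(u)\ge c\|u\|^2-C\eta\|u\|^2-C_\eta\|u\|^{2-2/N},
\]
and we conclude by taking $\eta$ small.
\end{proof}

\begin{lemma}\label{le:PS}
The number $m=\sup\{a>0\mid U_a\hbox{ is bounded}\}$ is positive and finite,
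and $I$ has a bounded Palais--Smale sequence at the level $m$.
\end{lemma}

\begin{proof}
Since $I(u)\ge c\|u\|^2-C\|u\|^{2^*}$, we have $m>0$. For large $a$ the set
$U_a$ contains the segment from $0$ to the function $z$ of ({\bf g4})$_M$. As
$I(z)<0$, Proposition \ref{pr:bound} shows that $U_a$ is then unbounded. So
$m<\infty$. The same proposition gives $\|u\|\le C_m$ on $U_a$ for every
$a<m$.

Suppose that there is no bounded Palais--Smale sequence at the level $m$. The
quantitative deformation lemma \cite[Lemma 2.3]{Wi} then provides
$\eps\in(0,m/2)$ and a continuous map of $H$ with three properties: it fixes
$0$, it moves each point by at most $1$, and it sends
$\{I\le m+\eps,\ \|u\|\le C_m+2\}$ into $\{I\le m-\eps\}$. Since $U_{m+\eps}$
is unbounded, it contains a path in the ball $\{\|u\|\le C_m+2\}$ from $0$ to
its boundary. The image of this path lies in $U_{m-\eps/2}$ and ends at a
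point of norm at least $C_m+1$, a contradiction.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{main}]
Let $(u_n)$ be given by Lemma \ref{le:PS}. Since $m>0$, the norms $\|u_n\|$
stay away from $0$. The function $P(s)=(g(s)s+2\mu s^2)^+$ vanishes for
$s\le4\theta$ and is $o(s^{2^*})$ at $+\infty$. From $I'(u_n)u_n\to0$ we get
\begin{equation}\label{eq:nehari}
c\|u_n\|^2\le\im P(u_n)+o(1).
\end{equation}
By \eqref{eq:lions} and ({\bf M1}), after composing with isometries we have
$\int_BP(u_n)\ge c$ on a fixed ball $B$. Along a subsequence
$u_n\rightharpoonup u$. By the subcritical growth, $P(u_n)\to P(u)$ and
$g(u_n)\to g(u)$ in $L^1_{\rm loc}$. So $u$ is a nonzero critical point of
$I$.
\end{proof}

For the ground state we have to place an arbitrary solution in the sets $U_a$.
We use monotone iteration. Let $f(0)=0$, and let $B>0$ be such that $f(s)+Bs$
is Lipschitz and nondecreasing on an interval containing $0$ and the values of
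the functions involved. The map
\[
\T v=(-\Delta+B)^{-1}\big(f(v)+Bv\big)
\]
preserves order and is continuous from $L^2$ to $H$. It raises subsolutions of
$-\Delta u=f(u)$ and lowers supersolutions. The action $I_f$ of this equation
satisfies
\begin{equation}\label{eq:descent}
I_f\le I_f(v)\quad\hbox{on the segment }[v,\T v].
\end{equation}
Indeed $I_f$ equals $\frac12\im(|\n v|^2+Bv^2)$ minus a convex functional.
Replacing the latter by its tangent at $v$, we obtain a convex majorant of
$I_f$ which agrees with it at $v$ and is minimized at $\T v$.

\begin{lemma}\label{le:path}
If $u\ne0$ is a critical point of $I$, then $I(u)\ge0$, and $u\in U_a$ for all
$a>I(u)$.
\end{lemma}

\begin{proof}
Take $f(s)=k_j(s)-As$. Since $k_j(u)<k(u)$, we have $\T u<u$ everywhere. The
sequence $\T^lu$ decreases, and converges in $H$ to a solution $w$ of
$-\Delta w=f(w)$ with $0\le w<u$. If $w\ne0$, Lemma \ref{le:unstable} gives a
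subsolution $w+t\xi\le u$. Then $\T^lu\ge w+t\xi$ for all $l$, which is
absurd. So $w=0$. By \eqref{eq:descent}, $I_j(u)\ge0$, and $u$ is joined to
points arbitrarily close to $0$ by polygonal paths on which
$I\le I_j\le I_j(u)$. Now let $j\to\infty$.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{ground}]
If $g$ has to be truncated, choose $s_0$ so large that $g\le0$ on
$[s_0,\infty)$. Then the solutions of the original problem do not exceed $s_0$
either. In both cases they are exactly the nonzero critical points of $I$. Let
$\sigma\ge0$ be the infimum of their actions. As in \eqref{eq:nehari}, their
norms are bounded below by some $c_0>0$.

There is a bounded Palais--Smale sequence $(u_n)$ at the level
$\min\{\sigma,m\}$, with norms bounded away from $0$. If $\sigma\ge m$, this
is Lemma \ref{le:PS}. If $\sigma<m$, take a minimizing sequence of solutions;
it is bounded by Lemma \ref{le:path}. As in the proof of Theorem \ref{main},
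we may assume that $u_n\rightharpoonup w_1\ne0$. By the Brezis--Lieb lemma
\cite{BrL},
\[
I(u_n)=I(w_1)+I(u_n-w_1)+o(1),\qquad
\|u_n-w_1\|^2=\|u_n\|^2-\|w_1\|^2+o(1).
\]
Every weak limit of $u_n\circ\gamma_n$, with $\gamma_n$ isometries, is a
critical point. The remainder $u_n-w_1$ inherits this property: if $\gamma_n$
diverges, then $w_1\circ\gamma_n\rightharpoonup0$, and if $\gamma_n$
converges, the weak limit is $0$. If the remainder has a nonzero limit of this
kind, we subtract it in the same way, and so on. Each step lowers the limit of
the squared norm by at least $c_0^2$. So we end with solutions
$w_1,\dots,w_l$ and a remainder $v_n$ for which all such limits vanish. By
\eqref{eq:lions}, $\im(G(v_n)+\mu v_n^2)^+\to0$, whence $\liminf I(v_n)\ge0$.
Therefore $I(w_1)+\dots+I(w_l)\le\sigma$. All the terms are nonnegative, so
$I(w_1)=\sigma$.
\end{proof}

\begin{remark}
Suppose that ({\bf M2}) holds with $\dim\w=3$, as it does on $\HH^N$ for
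$N\ge4$. Then Theorem \ref{main} remains true if the bound $0$ in ({\bf g2})
is replaced by the bottom $\lambda_1(M)$ of the spectrum of $-\Delta$. Indeed,
take $2\mu>-\lambda_1(M)$ in \eqref{eq:g}. In the proof of Theorem \ref{main}
the positivity of $\mu$ is needed only for Lemma \ref{le:area}, and that lemma
can now be omitted. In charts with three orbit variables, Lemma \ref{le:poho}
improves the first inequality of \eqref{eq:aniso} to
$\int f_i^{2^*}\le C\tau_i^{1/(N-2)}E_i^{(N-3)/(N-2)}$. Hence
$\im v^{2^*}\le C\|u\|^{2(N-3)/(N-2)}$, which suffices for Proposition
\ref{pr:bound}.
\end{remark}

\section{The nonexistence results}

We now prove Theorem \ref{non}, Corollary \ref{solv} and Theorem \ref{plane}.
The function $g$ is no longer truncated.

\begin{proof}[\bf Proof of Theorem \ref{non}]
Since ({\bf g4})$_M$ fails, approximation shows that $I(v)\ge0$ for all
nonnegative $v\in H\cap L^\infty$. Fix $\mu,\theta>0$ with $g(s)\le-2\mu s$ on
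$[0,4\theta]$, and suppose that $u$ solves \eqref{eq}. Apply Lemma
\ref{le:unstable} with $O\supset\{u\ge\theta\}$, and let
$\underline u=u+t\xi$. The set $\{\underline u\ge\theta\}$ is a compact subset
of $O$. Fix $s_1>\max\{\sup\underline u,2\theta\}$. We can choose
$\eta\in C^1([0,\infty))$, zero on $[0,\theta]$ and positive on
$(\theta,\infty)$, such that
\[
\eta(\underline u)\le\tfrac12\kappa t\xi\ \hbox{ on }M,\qquad
\eta(s_1)\ge g(s_1).
\]
For $f=g-\eta$, the function $\underline u$ is a subsolution but not a
solution, and $f(s_1)\le0$. So the iterates $v_l=\T^l\underline u$ increase
and do not exceed $s_1$. By \eqref{eq:descent},
\[
I(v_l)+\im\int_0^{v_l}\eta(s)\,ds=I_f(v_l)\le I_f(\underline u).
\]
Both terms on the left are nonnegative. Hence $I(v_l)$ and the volume of
$\{v_l>2\theta\}$ are bounded. Since $G(s)\le-\mu s^2$ for $s\le2\theta$, the
sequence $(v_l)$ is bounded in $H$. Its limit $w\in H\cap L^\infty$ solves
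$-\Delta w=f(w)$, and $w>\underline u$ by the strong maximum principle. Lemma
\ref{le:unstable}, applied to $w$, gives a supersolution
$w-t'\xi'\ge\underline u$. This supersolution lies above every $v_l$, which
contradicts $v_l\to w$.
\end{proof}

\begin{proof}[\bf Proof of Corollary \ref{solv}]
Hypothesis ({\bf M1}) is clear. Let $\s$ be the Lie algebra, and let
$\mathfrak n\supset[\s,\s]$ be its nilradical. We have $\dim\mathfrak n\ge2$.
Otherwise the centralizer of $\mathfrak n$ would be a nilpotent ideal of
dimension at least $N-1\ge2$. So $\mathfrak n$ contains an abelian plane,
spanned by a central element and any independent one. Let $\w$ consist of the
corresponding right-invariant fields. With $Y=\Ad_{x^{-1}}X\in\mathfrak n$ we
have
\[
|X(x)|=|Y|,\qquad d(x,e^Xx)=d(1,\exp Y).
\]
The exponential maps $\mathfrak n$ diffeomorphically onto a closed subgroup,
so it is proper on $\mathfrak n$. This proves ({\bf M2}).

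By Theorems \ref{main} and \ref{non}, it remains to show that ({\bf g4})$_M$
is equivalent to \eqref{eq:1d}. There is a unit vector $Z\perp[\s,\s]$ with
$\trad Z=-h$ and $\trad=0$ on $Z^\perp$. The ideal $Z^\perp$ generates a
unimodular solvable group $S_0$, and $(y,t)\mapsto y\exp(tZ)$ identifies
$S_0\times\R$ with $M$. The metric becomes $dt^2$ plus a left-invariant metric
on $S_0$ depending on $t$, and the volume becomes $e^{ht}\,dy\,dt$. Denote by
$\mathcal E(z)$ the integral in \eqref{eq:1d}. Then
\[
I(u)\ge\int_{S_0}\mathcal E(u(y,\cdot))\,dy,
\]
so ({\bf g4})$_M$ implies \eqref{eq:1d}. Conversely, $S_0$ is amenable and
unimodular. It therefore contains compact F\o lner sets $F_n$, whose unit
neighbourhoods have measure $(1+o(1))|F_n|$. For
$u_n(y,t)=z(t)(1-d_{S_0}(y,F_n))^+$ we find $I(u_n)/|F_n|\to\mathcal E(z)$.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{plane}]
{\sc Step 1}: {\it the nonlinearity.}
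Let $\beta(r)=e^{-7r/4}$, and choose $R$ such that
\begin{equation}\label{eq:R}
\beta(r)\Big(\frac54-\coth r-\frac{\beta(r)}4\Big)>\coth r-1
\qquad\hbox{for }r\ge R.
\end{equation}
In particular $\coth r<\frac54$ and $\coth r-1<\beta(r)$ for $r\ge R$. The
first Dirichlet eigenvalue $\lambda_1(B_r)$ of a disc in $\HH^2$ decreases
strictly to $\frac14$. Fix $\kappa\in(\frac14,\lambda_1(B_R))$.

Take $p\in C^\infty([0,1])$, positive on $(0,1)$, with $p(0)=p(1)=0$,
$p'(0)=2$ and $p'\ge-\frac14$. Put $g=p(1-p')$ on $[0,1]$. Then $g'(0)=-2$,
$g(1)=0$ and $g'(1)\le0$. Extend $g$ smoothly so that $g(s)\le\kappa(s-1)$ for
$s\ge1$, with equality for $s\ge2$. Since $\kappa>\frac14$, we have
$I(tz)\to-\infty$ as $t\to+\infty$ for a suitable $z\ge0$ with compact
support. So ({\bf g4})$_M$ holds on $\HH^2$, and on its product with a sphere.

\medskip
{\sc Step 2}: {\it reduction to a first order equation.}
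Suppose that $u$ solves \eqref{eq} on the product, and let $\bar u$ be its
average over the spheres. Then
\[
\int|\n(u-\bar u)|^2=\int(g(u)-g(\bar u))(u-\bar u)
\le\|g'\|_\infty\int(u-\bar u)^2.
\]
So $u=\bar u$ if the first nonzero eigenvalue of the sphere exceeds
$\|g'\|_\infty$. We may thus assume that $u$ is a solution on $\HH^2$.

The solution $u$ tends to $0$ at infinity, and $g'<0$ near $0$. Hence the
maximum principle for the difference between $u$ and its reflection in a
geodesic holds outside a compact set, and the method of moving planes applies
(see \cite{ADG,MS} for its hyperbolic form). It shows that $u$ is radial about
its maximum point, with $u'(r)<0$ for $r>0$. So
$u''+(\coth r)u'+g(u)=0$, and $u(0)\ne1$ by uniqueness for this equation.
Where $u<1$, the function $y=-u'/p(u)-1$ satisfies $y>-1$ for $r>0$, and
\begin{equation}\label{eq:riccati}
y'=p'(u)\,y(2+y)-y\coth r-(\coth r-1).
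\end{equation}
Note that $p'(u(r))\ge\frac74$ for large $r$.

\medskip
{\sc Step 3}: {\it the case $u(0)<1$.}
Here $y(0)=-1$, and $y'<0$ wherever $y=0$. So $-1<y<0$ for all $r>0$. For
large $r$, \eqref{eq:riccati} gives $y'\le y/2$. Thus $y\to-\infty$, a
contradiction.

\medskip
{\sc Step 4}: {\it the case $u(0)>1$.}
Let $u(r_*)=1$. Testing the equation with $(u-1)^+$ gives
$\lambda_1(B_{r_*})\le\kappa$, so $r_*>R$. We have $y\to+\infty$ as
$r\downarrow r_*$. At a point where $y=\beta$, the bound $p'\ge-\frac14$
together with \eqref{eq:R} and \eqref{eq:riccati} gives $y'>\beta'$. Therefore
$y>\beta$ on $(r_*,\infty)$. For large $r$ we obtain
\[
y'\ge\tfrac74\,y(2+y)-\tfrac54\,y-y\ge y^2.
\]
So $y$ blows up at a finite radius. This is impossible, because $0<u<1$ on
$(r_*,\infty)$.
\end{proof}

\begin{remark}
For the bistable nonlinearity $g(s)=s(1-s)(s-\alpha)$, $0<\alpha<1$, Corollary
\ref{solv} says that \eqref{eq} is solvable if and only if
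\[
\alpha<\frac12-\frac h{\sqrt2}.
\]
To see this, let $p(s)=s(1-s)/\sqrt2$, $P(s)=\int_0^sp$ and
$c_*=\sqrt2(\frac12-\alpha)$, so that $G=c_*P-\frac12p^2$. Truncation at $1$
does not increase $\mathcal E$, and for $0\le z\le1$ an integration by parts
gives
\[
\mathcal E(z)=\int_\R\Big(\frac12\big(z'+p(z)\big)^2+(h-c_*)P(z)\Big)e^{ht}\,dt.
\]
This is nonnegative if $c_*\le h$. If $c_*>h$, it is negative for a solution
of $z'=-p(z)$ with values in $(0,1)$, cut off outside a long interval.
\end{remark}

\end{document}
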